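# A counting proof of the Ginzburg–Shusterman theorem on profinite surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg and Shusterman proved that every closed normal subgroup of infinite index in a profinite surface group of genus at least 2 lies in a semi-free normal subgroup. We give a short proof consisting of two elementary lemmas and a union bound. The only result about surface groups that we use is the formula for the genus of an open subgroup.

## 1. Introduction

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. Throughout,
$$\Gamma=\Big\langle x_1,y_1,\dots,x_g,y_g \ \Big|\ \prod_{i=1}^g[x_i,y_i]=1\Big\rangle$$
is the profinite surface group of genus $g\ge 2$.

A *finite embedding problem* for a profinite group $G$ is a pair of epimorphisms $\alpha\colon A\to B$ and $\beta\colon G\to B$ with $A$ finite. It is *split* if $\alpha$ has a homomorphic section. A *solution* is a homomorphism $\varphi\colon G\to A$ with $\alpha\varphi=\beta$, and it is *proper* if it is surjective. A profinite group of rank $\aleph_0$ is *semi-free* if every finite split embedding problem for it has a proper solution [1, 4].

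**Theorem A** (Ginzburg–Shusterman [4]). *Every normal subgroup $N$ of infinite index in $\Gamma$ is contained in a semi-free normal subgroup $M$ of $\Gamma$. If $\Gamma/N$ is just infinite, that is, if every normal subgroup of $\Gamma$ properly containing $N$ is open, then one can take $M=N$.*

**Theorem B** (Ginzburg–Shusterman [4]). *Let $H\le\Gamma$ be weakly maximal, that is, $H$ has infinite index and every subgroup properly containing $H$ is open. Then $H$ is semi-free.*

### Previous work

The only earlier proof of Theorem A that I know has two parts.

- Bary-Soroker, Stevenson and Zalesskii [2, Theorem 1.4] treated the case where $\Gamma/N$ is not hereditarily just infinite. They used the structure theory of just infinite groups and their diamond theorem for surface groups. The latter rests on twisted wreath products and on Haran's diamond theorem for free profinite groups.
- Ginzburg and Shusterman [4] settled the remaining case. They used changes of surface basis, a quotient that splits as a free profinite product, and the profinite Kurosh subgroup theorem.

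### What is new

The contribution of this note is a self-contained proof that replaces both parts and uses none of the tools just listed. It also proves Theorem B.

We extend a given embedding problem from $M$ to an open subgroup $U$ of large genus $h$, and choose a solution at random. If the solution is not surjective on $M$, this is witnessed by a subgroup of some index $n\ge2$ in $A$ together with its preimage in $U$. Lemma 1 shows that each witness has probability at most $n^{-2h}$, up to a factor polynomial in $h$. Lemma 2 chooses $M$ and $U$ so that there are only about $n^{h}$ possible witnesses. Thus all but an exponentially small proportion of the solutions are surjective on $M$.

Several ingredients have precedents. Counting lifts of generators goes back to Gaschütz [3]. Counting subgroups of the quotient appears in [2, §4.3], under the assumption that its open subgroups have boundedly many generators. Case 1 of Lemma 2 adapts a rank argument of Lubotzky and van den Dries [6]. Case 2 uses Reid's construction of narrow subgroups [7, §3] and an observation on abelian quotients that appears in [5, Lemma 3.1]. We prove everything that we need from these sources.

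### Standard facts

**(F1)** An open subgroup $U\le\Gamma$ is a profinite surface group of genus
$$h(U)=(g-1)[\Gamma:U]+1$$
(see [2, Fact 2.1]). In particular, $h(U)>[\Gamma:U]$.

**(F2)** If $L_1,\dots,L_r$ are distinct open normal subgroups of a profinite group $U$ and each $U/L_i$ is nonabelian simple, then $U\to\prod_i U/L_i$ is surjective.

To see (F2), note that $L_j$ maps onto $U/L_i$ for $j\ne i$. If two normal subgroups map onto the perfect group $U/L_i$, then so does their commutator, and hence their intersection. So $\bigcap_{j\ne i}L_j$ maps onto $U/L_i$ for every $i$.

## 2. Random solutions

**Lemma 1.** *Let $U$ be a profinite surface group of genus $h$. Let $(\alpha\colon A\to B,\ \beta\colon U\to B)$ be a finite embedding problem that has a solution, and put $K=\ker\alpha$ and $k=|K|$. Choose a solution $\varphi$ uniformly at random. If $D\le A$ has index $n$ and $\alpha(D)=B$, then for every subgroup $L\le U$,*
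$$\Pr\big[\varphi^{-1}(D)=L\big]\ \le\ (hk^2)^k\,n!\,n^{-2h}.$$

*Proof.* Let $x_1,y_1,\dots,x_h,y_h$ be standard generators of $U$. A *lift* is a sequence of $h$ pairs $(a_i,b_i)\in A^2$ with $\alpha(a_i)=\beta(x_i)$ and $\alpha(b_i)=\beta(y_i)$. There are $k^{2h}$ lifts. We identify the solutions with the lifts that satisfy $\prod_i[a_i,b_i]=1$.

*Step 1: there are at least $k^{2h}/(hk^2)^k$ solutions.*

Given a lift $\tau$, choose a solution $\sigma$ that differs from $\tau$ in as few of the $h$ positions as possible. We claim that they differ in at most $k$ positions.

Let $t_i$ and $s_i$ be the commutators of the $i$-th pairs of $\tau$ and $\sigma$, respectively. The products
$$p_j=t_1\cdots t_j\,s_{j+1}\cdots s_h\qquad(1\le j\le h)$$
lie in $K$, because $\alpha(p_j)=\beta\big(\prod_i[x_i,y_i]\big)=1$. If $\sigma$ and $\tau$ differ in more than $k$ positions, then $p_i=p_j$ for two such positions $i<j$. Cancelling gives
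$$s_{i+1}\cdots s_j=t_{i+1}\cdots t_j .$$
So replacing the pairs of $\sigma$ in positions $i+1,\dots,j$ by those of $\tau$ produces another solution. It is closer to $\tau$, since it now agrees with $\tau$ in position $j$. This contradiction proves the claim.

Every lift can therefore be reached from a solution in $k$ moves. A move selects one of the $h$ positions and gives it one of its $k^2$ possible values, possibly its current one. So each solution accounts for at most $(hk^2)^k$ lifts.

*Step 2: at most $n!\,(k/n)^{2h}$ solutions satisfy $\varphi^{-1}(D)=L$.*

Such a solution induces an injection of coset spaces
$$U/L\to A/D,\qquad uL\mapsto\varphi(u)D,$$
and there are at most $n!$ injections $U/L\to A/D$. If two solutions $\varphi,\varphi'$ induce the same one, then $\varphi(u)^{-1}\varphi'(u)\in K\cap D$ for all $u\in U$. Since $KD=A$, we have $|K\cap D|=k/n$. So once the injection is fixed, each of the $2h$ generators has at most $k/n$ possible images.

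Dividing the bound in Step 2 by the bound in Step 1 proves the lemma. ∎

## 3. Open subgroups with few simple quotients

**Lemma 2.** *Let $N\trianglelefteq\Gamma$ have infinite index. There is a normal subgroup $M\ge N$ of infinite index in $\Gamma$ with the following property. Every open normal subgroup $U_0\ge M$ of $\Gamma$ contains an open subgroup $U\ge M$ such that, for every finite simple group $S$,*
$$\#\{L\trianglelefteq U:\ M\le L,\ U/L\cong S\}\ \le\ |S|^{h(U)+1}.\tag{1}$$
*If $\Gamma/N$ is just infinite, one can take $M=N$.*

*Proof.* **Case 1: $\Gamma/N$ is not just infinite.** Choose a normal subgroup $P$ of infinite index in $\Gamma$ that properly contains $N$. Choose an open normal subgroup $V\ge N$ of $\Gamma$ with $P\not\le V$, and put $M=P\cap V$.

Given $U_0$, put $U=U_0\cap V$ and $W=UP$. Then $U\cap P=M$, so $U/M\cong W/P$ is generated by $2h(W)$ elements. Since $[W:U]\ge2$, (F1) gives $2h(W)\le h(U)+1$. Hence there are at most $|S|^{h(U)+1}$ homomorphisms $U/M\to S$, which proves (1).

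**Case 2: $\Gamma/N$ is just infinite.** Put $M=N$. Given $U_0$, choose an open normal subgroup $V\ge M$ of $\Gamma$ with $U_0\not\le V$. Among the normal subgroups $X$ of $\Gamma$ satisfying
$$M\le X\le U_0,\qquad X\not\le V,$$
choose a minimal one, $U$. It exists by Zorn's lemma: along a chain, the nonempty compact sets $X\setminus V$ have a common point. Since $U\neq M$ and $\Gamma/M$ is just infinite, $U$ is open. Put $d=[\Gamma:U]$, so that $d<h(U)$.

Suppose that $S$ is abelian, and pick $w\in U\setminus V$. By minimality, $U$ is generated by $M$ and the $\Gamma$-conjugates of $w$. These conjugates fall into at most $d$ conjugacy classes of $U$, and a homomorphism $U\to S$ is constant on each class. So there are at most $|S|^d$ homomorphisms $U/M\to S$, which proves (1).

Suppose that $S$ is nonabelian. Each subgroup counted in (1) has at most $d$ conjugates in $\Gamma$, so it suffices to show that any two of them, $L$ and $L'$, are conjugate. Let $C$ and $C'$ be the intersections of the $\Gamma$-conjugates of $L$ and of $L'$, respectively. By minimality of $U$, both $C$ and $C'$ lie in $V$. If $L$ and $L'$ were not conjugate, then (F2), applied to all their distinct conjugates, would show that $U\to U/C\times U/C'$ is surjective. This would give $U=CC'\le V$, a contradiction. ∎

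## 4. Proof of Theorem A

Take $M$ from Lemma 2. Let $(\alpha\colon A\to B,\ \beta\colon M\to B)$ be a finite split embedding problem, and put $k=|\ker\alpha|$.

Choose an open normal subgroup $E$ of $\Gamma$ with $E\cap M\le\ker\beta$. Extend $\beta$ to $U_0=ME$ by $\beta(me)=\beta(m)$. Let $U\le U_0$ be given by Lemma 2, and put $h=h(U)$. Since $M$ has infinite index and $h>[\Gamma:ME]$, we can make $h$ as large as we like by shrinking $E$.

The embedding problem $(\alpha,\beta|_U)$ has a solution because it is split. Choose a solution $\varphi\colon U\to A$ uniformly at random. If $\varphi(M)\ne A$, choose a proper subgroup $D<A$ containing $\varphi(M)$ as follows.

- If $\varphi(U)\ne A$, let $D=\varphi(U)$. Then $\varphi^{-1}(D)=U$.
- If $\varphi(U)=A$, then $\varphi(M)$ is normal in $A$. Let $D$ be a maximal proper normal subgroup of $A$ containing it. Then $\varphi^{-1}(D)$ is one of the subgroups counted in (1), with $S=A/D$.

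In both cases $\alpha(D)\supseteq\beta(M)=B$. There are at most $2^{|A|}$ possibilities for $D$. For a given $D$, of index $n\geq 2$, there are at most $1+n^{h+1}$ possibilities for $\varphi^{-1}(D)$. Since
$$(1+n^{h+1})\,n^{-2h}\le 2n^{1-h}\le 2^{2-h},$$
Lemma 1 and the union bound give
$$\Pr\big[\varphi(M)\ne A\big]\ \le\ 2^{|A|}\,|A|!\,(hk^2)^k\,2^{2-h}.\tag{2}$$
The right-hand side tends to $0$ as $h\to\infty$. So for large $h$ some solution satisfies $\varphi(M)=A$, and $\varphi|_M$ is a proper solution of the given problem.

Finally, $M$ has rank at most $\aleph_0$, being a subgroup of a finitely generated profinite group. Taking $B=1$ shows that every finite group is a quotient of $M$, so $M$ is not finitely generated. Hence $M$ has rank $\aleph_0$ and is semi-free. ∎

## 5. Proof of Theorem B

Let $(\alpha\colon A\to B,\ \beta\colon H\to B)$ be a finite split embedding problem. As in §4, extend $\beta$ to an open subgroup $U_0=HE$ of arbitrarily large index. Choose an open subgroup $V\ge H$ with $U_0\not\le V$. By compactness and Zorn's lemma, there is a subgroup $U$ that is minimal subject to $H\le U\le U_0$ and $U\not\le V$.

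Since $H$ is weakly maximal, $U$ is open. By minimality, every proper subgroup of $U$ containing $H$ lies in $V$. So $U\cap V$ is the only maximal subgroup of $U$ containing $H$.

Choose a solution $\varphi\colon U\to A$ uniformly at random. If $\varphi(H)\neq A$, choose $D<A$ as follows.

- If $\varphi(U)\ne A$, let $D=\varphi(U)$. Then $\varphi^{-1}(D)=U$.
- If $\varphi(U)=A$, let $D$ be a maximal subgroup of $A$ containing $\varphi(H)$. Then $\varphi^{-1}(D)=U\cap V$.

Again $\alpha(D)=B$, and now there are at most two possibilities for $\varphi^{-1}(D)$. By Lemma 1, the bound (2) holds with $H$ in place of $M$ and $h=h(U)$. So for large $h$, some $\varphi|_H$ is a proper solution. As in §4, $H$ has rank $\aleph_0$, and so it is semi-free. ∎

## References

[1] L. Bary-Soroker, D. Haran and D. Harbater, *Permanence criteria for semi-free profinite groups*, Math. Ann. 348 (2010), 539–563.

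[2] L. Bary-Soroker, K. F. Stevenson and P. A. Zalesskii, *Subgroups of profinite surface groups*, Math. Res. Lett. 18 (2011), 459–471; arXiv:1011.1419.

[3] W. Gaschütz, *Zu einem von B. H. und H. Neumann gestellten Problem*, Math. Nachr. 14 (1955), 249–252.

[4] M. Ginzburg and M. Shusterman, *Semi-free subgroups of a profinite surface group*, J. Group Theory (2018), doi:10.1515/jgth-2018-2001; arXiv:1804.07800.

[5] A. Jaikin-Zapirain and S. Kionke, *Asymptotic invariants of residually finite just infinite groups*, arXiv:2412.14765.

[6] A. Lubotzky and L. van den Dries, *Subgroups of free profinite groups and large subfields of $\tilde{\mathbb Q}$*, Israel J. Math. 39 (1981), 25–45.

[7] C. D. Reid, *Inverse system characterizations of the (hereditarily) just infinite property in profinite groups*, corrected version, arXiv:1708.08301.
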